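# Tight bounds for the holes of a union of fat triangles and generalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a family of $n$ triangles in the plane with all angles at least $\delta$. We prove that the complement of their union has $O(n/\delta)$ connected components, or holes. This is optimal for $n\ge 1/\delta$, and removes the logarithmic factor from the bound of Pach and Tardos. More generally, fix $d\ge2$ and let $\mathcal F$ be a family of $n$ simplices in $\mathbb R^d$ with smallest dihedral angles $\alpha_1\le\dots\le\alpha_n$. Let $k\le n$ be the largest integer with $\alpha_1+\dots+\alpha_k<\pi$. We show: (1) The family $\mathcal F$ has $O(n^{d-1}k)$ holes. In particular, $n$ fat simplices, or $n$ arbitrary cubes, have $O(n^{d-1})$ holes. (2) The simplices of any such family can be moved rigidly so as to have $\Omega(n^{d-1}k)$ holes. (3) For $d=2$, the boundary of the union has complexity $O(nk+n\log^* n)$, and $O(nk)$ if the objects are wedges instead of triangles.

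## 1 Introduction

Fatness is a restriction on the shape of geometric objects that excludes the long and thin pieces on which many worst-case constructions rely. One of its earliest uses was in the study of unions. The connected components of the complement of a union are called its *holes*. A grid of $n$ thin triangles has $\Theta(n^2)$ holes, and $n$ thin simplices in $\mathbb R^d$ can have $\Theta(n^d)$.

A triangle is *$\delta$-fat* if its angles are at least $\delta$, and we use the same term for a simplex whose dihedral angles are at least $\delta$. Matoušek et al. [11] proved that, for fixed $\delta$, a union of $n$ such triangles has $O(n)$ holes and boundary complexity $O(n\log\log n)$. For planar wedges of angle at least a fixed $\delta$, the boundary complexity is linear [3, 7, 11]. In three dimensions, bounds of $O(n^{2+\varepsilon})$ on the complexity, and hence on the number of holes, were obtained by Pach et al. [13] for fat wedges and congruent cubes, and by Ezra and Sharir [8] for fat tetrahedra and arbitrary cubes. We know of no comparable published bound for simplices when $d\ge4$.

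Bounds of this kind have been applied to motion planning [3], where the holes are the components of the free space, to the separation of segments by a line [7], to geometric set cover [6], and to the decomposition of multiple packings [15]. See the survey by Agarwal et al. [1].

### 1.1 Our work

Pach and Tardos [14] showed that $n$ $\delta$-fat triangles have $O(\frac n\delta\log\frac2\delta)$ holes. Answering a question of Agarwal and Bern, they also considered triangles with prescribed smallest angles $\alpha_1\le\dots\le\alpha_n$. With $k\ge 2$ the largest integer such that $\alpha_1+\dots+\alpha_k<\pi$, they proved an upper bound of $O(nk\log k)$ and a lower bound of $\Omega(nk)$. They obtained the same upper bound for the boundary complexity of a union of wedges. For the boundary complexity of a union of $\delta$-fat triangles, Aronov et al. [4] proved the bound $O(n\log^*n+\frac n\delta\log^2\frac1\delta)$.

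We close the logarithmic gap left by Pach and Tardos, and we solve the same problem in every fixed dimension: the maximum number of holes is $\Theta(n^{d-1}k)$.

The proof, given in Section 2, describes the angle around a ridge of a simplex as the argument of a complex linear form in $d$ variables. Its main step shows that $m$ such forms divide space into only $O(m^{d-1})$ classes of points that behave alike. The exponent comes from the dimension of a space of homogeneous polynomials in $d$ variables. We apply this to a random sample of about $n/k$ forms, and show that the class of a given hole is likely to account for only $O(k^d)$ holes.

In Section 3 we pass from holes to the whole boundary in the planar case. For $d\ge3$ our results concern holes only.

### 1.2 Our contributions

All constants below depend only on $d$.

- A family of $n$ simplices or wedges in $\mathbb R^d$ has $O(n^{d-1}k)$ holes (Theorem 3). For $d=2$ this improves the $O(nk\log k)$ bound of [14].
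- For any $n$ given simplices, this bound is attained by congruent copies (Theorem 4).
- The maximum number of holes of $n$ $\delta$-fat simplices is $\Theta(n^{d-1}\min\{n,1/\delta\})$, and that of $n$ cubes is $\Theta(n^{d-1})$ (Corollaries 1 and 2). For $d=3$ this removes the factor $n^\varepsilon$ from the hole bounds that follow from [8, 13].
- In the plane, the union has complexity $O(nk)$ for wedges and $O(nk+n\log^*n)$ for triangles (Theorem 5). For $\delta$-fat triangles this gives $O(n/\delta+n\log^*n)$, which improves [4] and has optimal dependence on $\delta$ (Corollary 3).

## 2 Holes of a family of simplices

Fix $d\ge2$. A *wedge* is the intersection of two closed halfspaces with non-parallel boundaries. These boundaries meet in its *ridge*, and its dihedral angle lies in $(0,\pi)$. A *body* is a closed $d$-simplex or a wedge. Any two facet halfspaces of a body intersect in a wedge, which we call a *wedge of the body*. The *angle* of a body is the smallest angle of its wedges.

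Let $\mathcal F$ be a family of $n$ bodies with angles $\alpha_1\le\dots\le\alpha_n$. The *free space* $\Phi$ is the complement of their union, and the *holes* are its components. Let $k(\mathcal F)$ be the largest $k\le n$ with $\alpha_1+\dots+\alpha_k<\pi$. If $k=k(\mathcal F)<n$, then $\alpha_{k+1}\ge\pi/(k+1)\ge1/k$.

**Observation 1.** *For $k=k(\mathcal F)$, all but at most $k$ bodies have angle at least $1/k$. If all angles are at least $\delta$, then $k\le\min\{n,\pi/\delta\}$.*

### 2.1 Passing from bodies to linear forms

A *hidden set* is a finite set $X\subset\Phi$, with no point on a facet hyperplane, such that every segment joining two points of $X$ meets a body. Given a nonzero linear function, called the *height*, a *pit* is a strict local minimum of the height on the closure $\overline\Phi$.

**Lemma 1.** *If $\mathcal F$ has $N$ pits for the same height, then it has a hidden set of size $N$.*

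*Proof.* Let $v\ne w$ be pits, with $w$ not higher than $v$. The points of the open segment $vw$ near $v$ are not higher than $v$, so they lie outside $\overline\Phi$. The complement of $\overline\Phi$ is open and is covered by the bodies. Hence the segment still meets a body after any small displacement of its endpoints. Now move every pit slightly into $\Phi$, avoiding the facet hyperplanes. ∎

Choose orthonormal coordinates and write points as $x=(z,t)\in\mathbb C\times\mathbb R^{d-2}$. We identify $x$ with $(z,t,1)\in\mathbb C^d$. A wedge $W$ is *$\omega$-upright* if its intersection with $\mathbb C\times\{0\}$ is a planar wedge of angle at least $\omega$.

The ridge of such a wedge is the graph $z=\gamma(t)$ of a real-affine map $\gamma:\mathbb R^{d-2}\to\mathbb C$. The function
$$f_W(z,t,1)=z-\gamma(t)$$
is the restriction of a complex linear form on $\mathbb C^d$. The two affine functions defining $W$ vanish on the ridge, so they are independent real-linear functions of $f_W(x)$. Thus $W=\{x:f_W(x)\in S_W\}$, where $S_W\subset\mathbb C$ is a wedge with apex $0$ and angle at least $\omega$. We take arguments of complex numbers in $(-\pi,\pi]$.

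**Lemma 2.** *For any two points $x,y$ of a hidden set, some body has a wedge $W$ with the following properties.*

1. *Each facet hyperplane of $W$ has $x$ and $y$ on opposite sides.*
2. *If $W$ is $\omega$-upright, then $|\arg(f_W(y)/f_W(x))|\ge\omega$.*

*Proof.* Let the segment $xy$ meet a body at $s$. Among the affine functions that define its facets and are nonnegative on it, choose $a,a'$ with $a(x)<0$ and $a'(y)<0$. Since $a(s),a'(s)\ge0$, we have $a(y)>0$ and $a'(x)>0$. So the two facets are distinct, and $W=\{a\ge0,\ a'\ge0\}$ has the first property.

The function $a$ vanishes somewhere on $xs$, where $a'\ge0$. Likewise, $a'$ vanishes somewhere on $sy$, where $a\ge0$. If $W$ is $\omega$-upright, the segment from $f_W(x)$ to $f_W(y)$ therefore meets both bounding rays of $S_W$. If it passes through $0$, it subtends the angle $\pi$. Otherwise the argument varies monotonically along it, by less than $\pi$ and by at least the angle of $S_W$. ∎

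**Lemma 3.** *There is a constant $\kappa=\kappa(d)\in(0,1]$ with the following property. In uniformly random orthonormal coordinates, with probability at least $1-\frac1{2d}$, all wedges of a given body of angle at least $\delta$ are $\kappa\delta$-upright.*

*Proof.* A wedge is the preimage of a planar wedge under orthogonal projection to the plane normal to its ridge. Let $A$ be the restriction of this projection to $\mathbb C\times\{0\}$, with singular values $\sigma_2\le\sigma_1\le1$. The distribution of $\sigma_2$ depends only on $d$, and $\sigma_2>0$ almost surely. Choose $\kappa$ so that $\Pr[\sigma_2<\kappa]\le 1/\big(2d\binom{d+1}2\big)$.

If $\sigma_2\ge\kappa$, the map induced by $A$ on directions has, at a unit vector $u$, a derivative of modulus $\sigma_1\sigma_2/|Au|^2\le1/\kappa$. Hence the section of the wedge has angle at least $\kappa\delta$. A union bound over the wedges of the body finishes the proof. ∎

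### 2.2 Classifying points with respect to linear forms

Throughout this subsection, $(f_i)_{i\in R}$ is a list of $m$ nonzero linear forms on $\mathbb C^d$, indexed by an ordered set $R$. We assume that it contains a *frame*, that is, $d+1$ forms any $d$ of which are independent. Let $M$ be the set of points at which none of the forms vanishes. For $x,y\in M$ put
$$f_i^x=\frac{f_i}{f_i(x)},\qquad \chi_{ij}(x,y)=\frac{f_i^x(y)}{f_j^x(y)}.$$
These cross-ratios satisfy $\chi_{ij}(x,y)\chi_{ij}(y,y')=\chi_{ij}(x,y')$ and $\chi_{ij}(y,x)=\chi_{ji}(x,y)$.

A *basis* is a set $B\subset R$ indexing $d$ independent forms. The *coefficients at $(x,B)$* are the numbers $c_{ib}$ defined by
$$f_i^x=\sum_{b\in B}c_{ib}f_b^x .$$
Evaluating at $x$ gives $\sum_bc_{ib}=1$.

Let $B(x)$ be the lexicographically first basis maximizing $|\det(f_b^x)_{b\in B}|$. By Cramer's rule, all coefficients at $(x,B(x))$ have modulus at most $1$. This is the classical maximum-volume construction of an Auerbach basis, or barycentric spanner [5]. The *leader* $\beta_x(i)$ of $i$ is the first $b\in B(x)$ maximizing $|c_{ib}|$. Its coefficient has modulus at least $1/d$.

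#### 2.2.1 The anchors

Put $\eta=1/(100d^2)$. Two points $x,y\in M$ are *close* if $|\chi_{ij}(x,y)-1|\le\eta$ for all $i,j$. This relation is reflexive and symmetric, and is unaffected by scaling either point.

A point $p\in M$ is an *anchor* if, for some basis $B$, the coefficients at $(p,B)$ satisfy the following two conditions.

- **(A1)** $|c_{ib}|\le2$ for all $i$ and $b$.
- **(A2)** The graph on $B$ that joins $b$ and $b'$ whenever $|c_{ib}|,|c_{ib'}|\ge\eta/2$ for some $i$ is connected.

Anchors are approximate counterparts of the vertices of a tropical linear space, whose face numbers were studied by Speyer [17]. No tropical geometry is needed below.

#### 2.2.2 There are few pairwise non-close anchors

For a basis $S$ and $y\in M$, let
$$\Omega_S(y)=\frac{\det(f_i)_{i\in S}}{\prod_{i\in S}f_i(y)},\qquad V(y)=\max_S|\Omega_S(y)|>0 .$$
The $\Omega_S$ are the densities of the usual top-degree logarithmic forms of a hyperplane arrangement [12]. They do not change when the $f_i$ are rescaled.

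Let $p$ be an anchor, with basis $B$ and coefficients $c_{ib}$. If $c_{ib}\ne0$, then $B-b+i$ is a basis and
$$|\Omega_{B-b+i}(y)|=|\Omega_B(y)|\cdot\left|\frac{c_{ib}f_b^p(y)}{f_i^p(y)}\right|.\tag{1}$$
Choose a spanning tree of the graph in (A2), and for each of its edges $bb'$ choose an index $i$ witnessing that edge. Define
$$F_p=\Omega_B\prod_{bb'}\Omega_{B-b+i}\,\Omega_{B-b'+i},$$
where the product runs over the tree edges. There are $r=2d-1$ factors, so $|F_p|\le V^r$. The next lemma says that $|F_p|/V^r$ is concentrated around $p$.

**Lemma 4.** *Let $Q$ be a finite set of pairwise non-close anchors, and put $A_{pq}=F_p(q)/V(q)^r$ for $p,q\in Q$. For every $p\in Q$:*

1. *$|A_{pp}|$ is at least a positive constant depending only on $d$.*
2. *For every $\tau\ge1$, there are $O(\tau^{3d})$ points $q\in Q$ with $|A_{pq}|\ge1/\tau$.*

*Proof.* For any basis $S$, the quotient $\Omega_S(p)/\Omega_B(p)$ is a $d\times d$ minor of $(c_{ib})$. By (A1), $V(p)\le 2^dd!\,|\Omega_B(p)|$. By (1), each factor of $F_p(p)$ has modulus at least $\frac\eta2|\Omega_B(p)|$. This proves the first claim.

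Suppose that $|A_{pq}|\ge1/\tau$. Then every factor of $F_p(q)$ has modulus between $V(q)/\tau$ and $V(q)$. Comparing the two factors of a tree edge $bb'$ by means of (1), we get
$$\frac{\eta}{4\tau}\le\left|\frac{f_b^p(q)}{f_{b'}^p(q)}\right|\le\frac{4\tau}\eta .$$
Fix $b_0\in B$, and scale each such $q$ so that $f_{b_0}^p(q)=1$. This does not change $|A_{pq}|$. The principal logarithms of the $d$ numbers $f_b^p(q)$ then lie in the rectangle
$$|\operatorname{Re}\zeta|\le d\ln(4\tau/\eta),\qquad|\operatorname{Im}\zeta|\le\pi .$$
Cut this rectangle into $O(\tau^2\log(2\tau))=O(\tau^3)$ pieces of diameter at most $\eta/(8d\tau)$. It suffices to show that two such points $q,q'$ are close if, for every $b$, their logarithms lie in the same piece.

In that case $u_b=f_b(q')/f_b(q)$ satisfies $|u_b-1|\le\eta/(4d\tau)$. For any $i\in R$, put $\lambda_{ib}=c_{ib}f_b^p(q)/f_i^p(q)$, so that $\sum_b\lambda_{ib}=1$. Since $V(q)\le\tau|\Omega_B(q)|$, equation (1) gives $|\lambda_{ib}|\le\tau$. Therefore
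$$\left|\frac{f_i(q')}{f_i(q)}-1\right|=\Big|\sum_b\lambda_{ib}(u_b-1)\Big|\le\frac\eta4 .$$
Taking quotients, $|\chi_{ij}(q,q')-1|\le\eta$ for all $i,j$. ∎

We combine this with a standard technique for bounding the rank of entrywise powers of a matrix; see Alon [2].

**Lemma 5.** *Every set of pairwise non-close anchors has $O(m^{d-1})$ elements.*

*Proof.* Let $Q$ be a nonempty finite set of this kind. Let $E$ be the matrix with entries $A_{pq}^{2d}$, with each row multiplied by a number of modulus one so that the diagonal is positive. By Lemma 4, $\operatorname{tr}E=\Omega(|Q|)$. Grouping the $q$ according to $2^{-j-1}<|A_{pq}|\le2^{-j}$, the same lemma gives
$$\sum_q|E_{pq}|^2\le\sum_{j\ge0}O\big(2^{3d(j+1)}\big)\,2^{-4dj}=O(1).$$
The modulus of the trace is at most the sum of the singular values. By the Cauchy–Schwarz inequality,
$$|\operatorname{tr}E|^2\le\operatorname{rank}(E)\sum_{p,q}|E_{pq}|^2 .$$
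Hence $\operatorname{rank}(E)=\Omega(|Q|)$.

Now let $G=\prod_{i\in R}f_i$. Each $G\,\Omega_S$ is a homogeneous polynomial of degree $m-d$, so $(G^rF_p)^{2d}$ is a homogeneous polynomial of degree $2dr(m-d)$ in $d$ variables. Up to nonzero row and column factors, row $p$ of $E$ lists the values of this polynomial on $Q$. Thus
$$\operatorname{rank}(E)\le\binom{2dr(m-d)+d-1}{d-1}=O(m^{d-1}).\qquad∎$$

#### 2.2.3 Moving a point to an anchor

**Lemma 6.** *For every $x\in M$ there are an anchor $x^*$ and a partition $\mathcal P_x$ of $R$ with the following properties.*

1. *Every $i$ lies in the same part as $\beta_x(i)$.*
2. *If $i,j$ lie in the same part, then $|\chi_{ij}(x,x^*)-1|\le5d\eta$.*
3. *If $i,j$ lie in different parts, then some $v\in\mathbb C^d$ satisfies $|f_l^{x^*}(v)|\le2$ for all $l\in R$, and $|f_i^{x^*}(v)-f_j^{x^*}(v)|\ge\frac34$.*

*Proof.* Let $B=B(x)$, with coefficients $c_{ib}$. Join $b,b'\in B$ whenever $|c_{ib}|,|c_{ib'}|\ge\eta$ for some $i$, and call the components of this graph *blocks*. For each $i$, the set $\{b:|c_{ib}|\ge\eta\}$ contains $\beta_x(i)$ and lies in a single block $H(i)$. For $b\in B$, the block $H(b)$ is the one containing $b$. Let $\mathcal P_x$ group the indices according to $H(i)$. The first property follows.

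Give every block $H$ a positive weight $w_H$, and write $w_b=w_{H(b)}$. Call the weights *admissible* if
$$|c_{ib}|\,w_b\le\eta\,w_{H(i)}\qquad\text{for all } i\in R\text{ and } b\in B\setminus H(i).\tag{2}$$
Equal weights are admissible. Given admissible weights, link $H(i)$ and $H(b)$ whenever equality holds in (2). Choose admissible weights for which the resulting graph on the blocks has the fewest components.

We claim that this graph is connected. Otherwise, split $B$ into the union $B'$ of the blocks of one component and the remainder $B''$. The spans of the forms in $B'$ and in $B''$ are proper subspaces, so they contain at most $|B'|$ and $|B''|$ forms of the frame, respectively. Hence some form of the frame has nonzero coefficients on both sides. Consequently, some constraint (2) with $c_{ib}\ne0$ has $b$ and $H(i)$ on different sides. Multiply all weights on the side of $b$ by a factor increasing from $1$, and stop when some constraint between the two sides first becomes an equality. The weights remain admissible and all previous links remain. The number of components drops, a contradiction.

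Define $x^*$ by $f_b^x(x^*)=w_b$ for $b\in B$. Since $\sum_bc_{ib}=1$,
$$f_i^x(x^*)=w_{H(i)}(1+\varepsilon_i),\qquad \varepsilon_i=\sum_{b\notin H(i)}c_{ib}\Big(\frac{w_b}{w_{H(i)}}-1\Big).$$
By (2) and the definition of $H(i)$, we have $|\varepsilon_i|\le2d\eta\le\frac1{100}$. Hence $x^*\in M$. If $H(i)=H(j)$, then $\chi_{ij}(x,x^*)=(1+\varepsilon_i)/(1+\varepsilon_j)$, which gives the second property.

The coefficients at $(x^*,B)$ are
$$c^*_{ib}=\frac{c_{ib}\,w_b}{w_{H(i)}(1+\varepsilon_i)} .$$
For $b\in H(i)$ we have $\frac12|c_{ib}|\le|c_{ib}^*|\le2$. For $b\notin H(i)$ we have $|c_{ib}^*|\le2\eta$, and also $|c_{ib}^*|\ge\eta/2$ if equality holds in (2). So (A1) holds. The graph in (A2) contains all the edges that defined the blocks. It also joins $b$ to $\beta_x(i)$ whenever equality holds in (2). It is therefore connected, and $x^*$ is an anchor.

For the third property, define $v$ by $f_b^{x^*}(v)=1$ for $b\in H(i)$ and $f_b^{x^*}(v)=0$ for the other $b\in B$. Then $f_l^{x^*}(v)=\sum_{b\in H(i)}c^*_{lb}$. This is within $2d\eta$ of $1$ if $H(l)=H(i)$, and within $2d\eta$ of $0$ otherwise. ∎

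Lemmas 5 and 6 give the classification we need.

**Theorem 1.** *The set $M$ can be partitioned into $O(m^{d-1})$ classes so that any $x,y$ in the same class satisfy*
$$|\chi_{i\,\beta_x(i)}(x,y)-1|\le\frac1{2d}\qquad\text{for all } i\in R.$$

*Proof.* Let $Q$ be a maximal set of pairwise non-close anchors. By Lemma 5, $|Q|=O(m^{d-1})$. For each $x$, choose $p(x)\in Q$ close to $x^*$, and classify $x$ by the pair $(p(x),\mathcal P_x)$.

Let $x,y$ lie in the same class, with $p=p(x)$, and let $j=\beta_x(i)$. Then
$$\chi_{ij}(x,y)=\chi_{ij}(x,x^*)\,\chi_{ij}(x^*,p)\,\chi_{ij}(p,y^*)\,\chi_{ji}(y,y^*).$$
Since $i$ and $j$ lie in the same part of $\mathcal P_x=\mathcal P_y$, each factor is within $5d\eta$ of $1$. The product is within $25d\eta\le\frac1{2d}$ of $1$.

It remains to show that only $O(1)$ partitions occur with a given $p$. Let $B$ and $c_{ib}$ be the basis and coefficients that make $p$ an anchor. By (A1), we can split $R$ into $O(1)$ groups so that $\sum_b|c_{ib}-c_{jb}|<\frac16$ whenever $i,j$ lie in the same group.

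Suppose that $p(x)=p$ and that $i,j$ lie in different parts of $\mathcal P_x$. Take $v$ from Lemma 6 and put $u=v\,f_i(p)/f_i(x^*)$. For every $l$, the number $f_l^p(u)=f_l^{x^*}(v)\,\chi_{li}(p,x^*)$ is within $2\eta$ of $f_l^{x^*}(v)$. Hence $|f_l^p(u)|\le3$, and
$$\tfrac12\le|f_i^p(u)-f_j^p(u)|\le3\sum_b|c_{ib}-c_{jb}| .$$
So $i$ and $j$ lie in different groups. Thus every part of $\mathcal P_x$ is a union of groups, which leaves $O(1)$ possibilities for $\mathcal P_x$. ∎

### 2.3 Bounding the size of a hidden set

Let $1\le k\le n$ be integers. Consider a family of at most $n$ bodies, at most $k$ of which are declared *exceptional*. Suppose that all wedges of the other bodies are $(\kappa/k)$-upright. Let $X$ be a hidden set.

Let $(f_j)_{j\in J}$ be the forms of the wedges of the non-exceptional bodies. Then $|J|=O(n)$, and none of these forms vanishes at a point of $X$. Add a generic frame $(f_j)_{j\in J_0}$ with the same property, and order $J_0\cup J$. Let $R$ consist of $J_0$ and a random subset of $J$, in which each index is chosen independently with probability $1/k$. We apply Theorem 1 to $R$, and write $Y(x)$ for the set of points of $X$ in the class of $x$.

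#### 2.3.1 Tame and wild forms

Fix $x\in X$, and let $B=B(x)$ be computed in $R$. For each $b\in B$, consider the forms $f_i^x-f_b^x$ with $i\in R$ and $\beta_x(i)=b$. They vanish at $x$, so their span has dimension at most $d-1$. Among them, choose a basis of this span with maximum Gram determinant, breaking ties lexicographically. Let $I_b$ be its index set, and put
$$K(R,x)=B\cup\bigcup_{b\in B}I_b,\qquad\text{so that}\quad |K(R,x)|\le d^2 .$$
An index $j\in J$ is *tame* for $(R,x)$ if, for some $b\in B$,
$$f_j^x-f_b^x=\sum_{i\in I_b}\mu_i\,(f_i^x-f_b^x)\qquad\text{with all }|\mu_i|\le1 .\tag{3}$$
Otherwise it is *wild*. Every $j\in R\cap J$ is tame, with $b=\beta_x(j)$: exchanging $i\in I_b$ for $j$ multiplies the Gram determinant by $|\mu_i|^2$, so $|\mu_i|\le1$.

The next proof is the exchange argument behind the sampling lemma of Gärtner and Welzl [9].

**Lemma 7.** *For each $x\in X$, the expected number of wild indices is at most $d^2k$.*

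*Proof.* Suppose that $j\notin K(R\cup\{j\},x)$. The basis $B$ chosen for $R\cup\{j\}$ lies in $R$, so it is also the one chosen for $R$, and the leaders agree. The sets $I_b$ chosen for $R\cup\{j\}$ lie in $R$ too. Hence the spans are the same for both lists, and so are the choices of $I_b$. Since $j$ is tame for $(R\cup\{j\},x)$, it is tame for $(R,x)$.

The event $j\in K(R\cup\{j\},x)$ is independent of the event $j\in R$. Therefore
$$\Pr[j\text{ is wild}]\le\Pr[j\in K(R\cup\{j\},x)]=k\,\Pr[j\in K(R,x)] .$$
Summing over $j\in J$ gives at most $d^2k$. ∎

#### 2.3.2 The size of a class

We use the bound of Warren [18], in the form given by Pollack and Roy [16]: for fixed $d$, any $s$ real polynomials of bounded degree on $\mathbb R^d$ attain $O(s^d)$ sign vectors in $\{-,0,+\}^s$.

**Lemma 8.** *If at most $2d^2k$ indices are wild for $(R,x)$, then $|Y(x)|=O(k^d)$.*

*Proof.* Put $L=\lceil10dk/\kappa\rceil$. Consider the following $O(k)$ real polynomials of degree at most two on $\mathbb R^d$:

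- **(a)** the affine functions defining the facets of the exceptional bodies and of the wedges with wild indices;
- **(b)** $\operatorname{Im}\big(e^{\pi l\sqrt{-1}/L}f_b^x\big)$, for $b\in B$ and integers $0\le l<L$;
- **(c)** $\operatorname{Re}\big(f_i^x\overline{f_b^x}\big)-\frac lL|f_b^x|^2$ and $\operatorname{Im}\big(f_i^x\overline{f_b^x}\big)-\frac lL|f_b^x|^2$, for $b\in B$, $i\in I_b$ and integers $|l|\le2L$.

It suffices to show that distinct points $y,y'\in Y(x)$ have distinct sign vectors. Suppose they do not, and take the wedge given for them by Lemma 2. By (a), it belongs to a non-exceptional body and its index $j$ is tame. Let $b$ be as in (3). By (b),
$$|\arg(f_b(y')/f_b(y))|\le\pi/L .$$

For $i\in I_b$, Theorem 1 places $\chi_{ib}(x,y)$ and $\chi_{ib}(x,y')$ within $\frac1{2d}$ of $1$. By (c), their real parts differ by at most $1/L$, and so do their imaginary parts. Dividing (3) by $f_b^x$ gives
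$$\chi_{jb}(x,\cdot)-1=\sum_{i\in I_b}\mu_i\big(\chi_{ib}(x,\cdot)-1\big).$$
Hence $|\chi_{jb}(x,y)|\ge\frac12$ and $|\chi_{jb}(x,y')-\chi_{jb}(x,y)|\le2d/L$. The quotient $\chi_{jb}(x,y')/\chi_{jb}(x,y)$ is thus within $4d/L<1$ of $1$, and its argument has modulus at most $2\pi d/L$. Since
$$\frac{f_j(y')}{f_j(y)}=\frac{\chi_{jb}(x,y')}{\chi_{jb}(x,y)}\cdot\frac{f_b(y')}{f_b(y)},$$
we obtain $|\arg(f_j(y')/f_j(y))|\le(2d+1)\pi/L<\kappa/k$. This contradicts Lemma 2. ∎

We finish by averaging over the sample, in the spirit of Haussler's packing lemma [10]. The number of classes that meet $X$ is $\sum_{x\in X}1/|Y(x)|$. By Lemma 7 and Markov's inequality, each $x$ satisfies the hypothesis of Lemma 8 with probability at least $\frac12$. So the expected number of classes is $\Omega(|X|/k^d)$.

On the other hand, $|R|-(d+1)$ is binomial with mean $O(n/k)$, and $n/k\ge1$. By Theorem 1, the expected number of classes is $O(\mathbb E\,|R|^{d-1})=O((n/k)^{d-1})$. Comparing the two estimates proves the next theorem.

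**Theorem 2.** *Let $1\le k\le n$. If a family has at most $n$ bodies, and all but at most $k$ of them have only $(\kappa/k)$-upright wedges, then every hidden set has $O(n^{d-1}k)$ points.*

### 2.4 Maximum number of holes

#### 2.4.1 The upper bound

Let $\mathcal F$ be any family of $n$ bodies, and put $k=k(\mathcal F)$. Choose a point in each hole, and translate every facet hyperplane outwards by a small generic amount. The angles do not change, and the chosen points remain free and in distinct holes. We may therefore assume that facet hyperplanes with a common point have independent normals.

The closure of a hole is the union of the closures of the $d$-dimensional cells that it contains in the arrangement of these $O(n)$ hyperplanes. The arrangement has $O(n^{d-1})$ unbounded cells, so there are $O(n^{d-1})$ unbounded holes.

Choose a height that takes distinct values at the vertices of the arrangement. The closure of a bounded hole has a unique lowest point $v$, which is such a vertex. Since $v$ is interior to no body, it lies in at most $d$ bodies. In suitable affine coordinates $\xi$ centered at $v$, these bodies are locally of the form $\{\xi_j\ge0\text{ for all }j\in S\}$, for pairwise disjoint nonempty sets $S$. The free part of a small coordinate cube around $v$ is then a product of connected sets, so it lies in a single hole. It follows that $v$ is a pit, and that distinct bounded holes give distinct pits. Moreover, $v$ remains a pit in every subfamily that retains the bodies containing it.

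Now choose random orthonormal coordinates. Keep the $k$ bodies of smallest angle, and discard every other body that has a wedge which is not $(\kappa/k)$-upright. By Observation 1 and Lemma 3, each of our pits survives with probability at least $\frac12$. For some choice of coordinates, at least half of them survive. Lemma 1 and Theorem 2, applied to the remaining family, yield our main result.

**Theorem 3.** *A family $\mathcal F$ of $n$ simplices or wedges in $\mathbb R^d$ has $O(n^{d-1}k(\mathcal F))$ holes.*

#### 2.4.2 The lower bound

For $d=2$ the lower bound is due to Pach and Tardos [14]. We give a construction for every $d$.

Suppose that $n\ge10d$ and that all $\alpha_i<\pi/2$. The latter always holds for simplices: a positive combination of the outer facet normals is zero, so two of them have negative inner product. Put
$$k=k(\mathcal F),\qquad k'=\lfloor k/2\rfloor,\qquad q=\Big\lfloor\frac{n-k'-2}{d-1}\Big\rfloor .$$
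Then $\alpha_1+\dots+\alpha_{k'}<\pi/2$ and $q-1=\Omega(n)$. We first place wedges with the prescribed angles.

Let $C$ be the open positive quadrant of the $(x_1,x_2)$-plane. Place the $k'$ thinnest wedges in $C\cup\{0\}$, with apex $0$ and otherwise disjoint. Cover the two bounding rays of $C$ by two more wedges with apex $0$ that are disjoint from $C$. This leaves $k'+1$ free sectors in $C$.

Consider a wedge of angle less than $\pi/2$, with axis direction $(1,-1)$ and apex $(-1,h)$. For large $h$, it meets $\overline C$ in a quadrilateral that avoids the origin and has a side on each bounding ray. Take $q$ such wedges, and scale them about the origin so that their quadrilaterals lie in disjoint annuli centered at $0$. Every free sector has a quadrilateral hole between any two consecutive ones. This gives $(k'+1)(q-1)$ bounded holes, all in some strip $|x_1|<\Lambda$.

Take the product of this configuration with $\mathbb R^{d-2}$. For each $j=3,\dots,d$, add $q$ wedges defined in the coordinates $(x_1,x_j)$. Put their apexes on the line $x_1=-\Lambda$ and their axes in the positive $x_1$-direction, and space them so that they are disjoint within $|x_1|\le\Lambda$. The prism over each planar hole now contains $(q-1)^{d-2}$ bounded holes. The total is at least
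$$(k'+1)(q-1)^{d-1}=\Omega(n^{d-1}k).$$

Finally, take a ball that contains the closures of these holes in its interior and meets every ridge. A simplex coincides with its sharpest wedge near a relative interior point of the corresponding $(d-2)$-face. After shrinking the configuration sufficiently, we can therefore replace each wedge by a congruent copy of its body without changing anything inside the ball. Unused bodies are placed so as to miss the ball.

**Theorem 4.** *Let $\mathcal F$ consist of $n\ge10d$ simplices or wedges of acute angle. Its members can be moved rigidly so as to have $\Omega(n^{d-1}k(\mathcal F))$ holes.*

For $0<\delta\le\pi/3$, continuously flattening a regular simplex gives a simplex of angle exactly $\delta$. A family of $n$ copies of it has $k=\Theta(\min\{n,1/\delta\})$.

**Corollary 1.** *For $0<\delta\le\pi/3$, the maximum number of holes of $n$ $\delta$-fat simplices in $\mathbb R^d$ is $\Theta(n^{d-1}\min\{n,1/\delta\})$.*

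A cube is a union of $d!$ simplices of fixed shape, so the upper bound also applies to cubes. For a matching example, take the halfspace $x_1\le0$ and the right-angled wedges $|x_j-10l|\le x_1+1$, for $2\le j\le d$ and $1\le l\le\lfloor (n-1)/(d-1)\rfloor$. They form $\Omega(n^{d-1})$ bounded holes. After shrinking, they can be replaced by unit cubes as above.

**Corollary 2.** *The maximum number of holes of $n$ cubes of arbitrary sizes and orientations in $\mathbb R^d$ is $\Theta(n^{d-1})$.*

## 3 Boundary of the union in the plane

We now take $d=2$. Theorem 2 bounds all pits, including those that are not the lowest point of a hole, and this allows us to count the vertices of the union.

### 3.1 Definitions

Let $v$ be a boundary point of the union that is not a vertex of a body. Near $v$, the free space is a nonempty intersection of open halfplanes bounded by lines through $v$. If it is not a halfplane, it is the interior of a wedge, and we call $v$ a *corner*. Two edges of bodies then define this wedge. The angle in $(0,\pi/2]$ between their lines is the *crossing angle* of $v$. The *complexity* of the union is the number of corners plus the number of vertices of bodies on its boundary.

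Let $U(n)$ be the maximum complexity of a union of at most $n$ triangles with all angles at least $\frac16$. We use two known results:

- $U(n)=O(n\log^*n)$, by Aronov et al. [4].
- A union of $n$ wedges of angle at least $\frac16$ has complexity $O(n)$ [7, 11].

General position is not needed here, since a small perturbation leaves at least one corner near each corner.

Placing families far apart shows that $U$ is superadditive. Also, $U(cn)=O(U(n))$ for every constant $c$. Indeed, split the triangles into $O(1)$ groups of size at most $n/2$, and note that each corner is a corner of the union of some two groups.

### 3.2 Counting corners with a large crossing angle

**Lemma 9.** *Let $0<\omega\le1$. A family of $n$ planar bodies of angle at least $\omega$ has $O(n/\omega)$ corners with crossing angle at least $\frac1{100}$.*

*Proof.* The free wedge at such a corner has angle at most $\pi-\frac1{100}$. The directions of the heights for which the corner is a pit therefore contain an open arc of length $\frac1{100}$. Every such arc contains one of $1000$ fixed, equally spaced directions.

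In the plane, a wedge of angle at least $\omega$ is $\omega$-upright. For each fixed direction, apply Lemma 1 and Theorem 2 with $k=\min\{n,\lceil1/\omega\rceil\}$. If $k=n$, all bodies may be declared exceptional. ∎

### 3.3 Counting corners with a small crossing angle

For the other corners we use the familiar devices of grouping objects by direction and applying an affine map to each group; compare [11, 14].

Let $\mathcal F$ consist of $n$ triangles or of $n$ wedges. Put $k=k(\mathcal F)$ and $\theta_0=1/(100k)$. The edges of the $k$ bodies of smallest angle take part in $O(nk)$ corners. Delete these bodies. All other corners remain corners, and the remaining bodies have angle at least $1/k$. By Lemma 9, there are $O(nk)$ corners with crossing angle at least $\frac1{100}$.

For each edge $e$ of a remaining body, define a smaller body $T_e$ contained in it. For a triangle, $T_e$ is the isosceles triangle with base $e$ and base angles $\theta_0$. For a wedge, $T_e$ is the wedge of angle $\theta_0$ that has $e$ as a side. A corner defined by $e$ and $e'$ is also a corner of every family of these smaller bodies that includes $T_e$ and $T_{e'}$.

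**Lemma 10.** *Let $\theta_0\le\theta\le\frac1{50}$, and consider a set of edges whose directions lie in an interval of length $2\theta$. There is an invertible linear map after which every corresponding $T_e$ has angle at least $\theta_0/(6\theta)$, and every crossing angle of at least $\theta/2$ between these edges becomes at least $\frac1{12}$.*

*Proof.* Rotate so that the middle of the interval is horizontal. All sides of the bodies $T_e$ then have inclinations in $[-2\theta,2\theta]$. Stretch the vertical coordinate by $1/\theta$. An inclination $\psi$ becomes $\arctan(\theta^{-1}\tan\psi)$. On this range $|\theta^{-1}\tan\psi|\le2.01$, so the new inclination has modulus less than $1.2$ and derivative at least $1/(6\theta)$.

The base angles of the triangles, and the angles of the wedges, are differences of inclinations. They become at least $\theta_0/(6\theta)$. The third angle of each triangle becomes at least $\pi-2.4$. Finally, a difference of inclinations of at least $\theta/2$ becomes a difference in $[\frac1{12},2.4]$, which gives a crossing angle of at least $\frac1{12}$. ∎

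Consider the scales $\theta=2^j\theta_0\le\frac1{50}$, for integers $j\ge0$. Assign each corner with crossing angle less than $\frac1{100}$ to the smallest scale that is at least this angle.

At scale $\theta$, use the intervals $I=[l\theta,(l+2)\theta]$ modulo $\pi$, for integers $0\le l\le\pi/\theta$. The directions of the two edges of a corner assigned to this scale lie in a common interval. Each direction lies in at most six intervals. Hence the numbers $n_I$ of edges with direction in $I$ satisfy $\sum_In_I\le18n$. Apply Lemma 10 to each interval separately.

If $\theta>\theta_0$, the assigned corners have crossing angle greater than $\theta/2$. Lemma 9, applied after stretching, bounds their number by
$$\sum_IO(n_I\theta/\theta_0)=O(nk\theta).$$
The scales form a geometric sequence bounded by $\frac1{50}$, so these bounds sum to $O(nk)$.

If $\theta=\theta_0$, the stretched bodies have angle at least $\frac16$. For wedges, the number of assigned corners is $\sum_IO(n_I)=O(n)$. For triangles, it is at most $\sum_IU(n_I)\le U(18n)=O(U(n))$. Adding all the contributions proves the following theorem.

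**Theorem 5.** *Let $\mathcal F$ be a family of $n$ planar bodies, and let $k=k(\mathcal F)$. If the bodies are wedges, their union has complexity $O(nk)$. If they are triangles, it has complexity $O(nk+U(n))=O(nk+n\log^*n)$.*

Each planar hole counted in Subsection 2.4.2 has four corners of its own, so the term $nk$ cannot be improved. For $\delta\le\frac16$, the term $U(n)$ is a lower bound for $\delta$-fat triangles by definition. The dependence on $\delta$ is therefore determined up to a constant factor.

**Corollary 3.** *For $1/n\le\delta\le\frac16$, the maximum complexity of a union of $n$ planar wedges of angle at least $\delta$ is $\Theta(n/\delta)$. The maximum complexity of a union of $n$ $\delta$-fat triangles is $\Theta(n/\delta+U(n))$, and in particular it is $O(n/\delta+n\log^*n)$.*
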